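# A short proof that the bouncing ball has bounded motions of every large rotation number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marò proved that a ball bouncing on a periodically moving racket has bounded motions with any sufficiently large mean time between bounces. We give a self-contained proof of about one page. It uses only calculus, Helly's selection theorem and bounded convergence. It does not extend the generating function, and it quotes nothing from Aubry–Mather theory. It also lowers the required regularity from $C^4$ to $C^1$ and gives an explicit threshold.

## 1. The result

A ball falls with acceleration $g>0$ and bounces elastically on a racket whose height $f(t)$ is $1$-periodic. Let $t_n$ be the impact times, and let $w_n$ be the velocity of the ball relative to the racket just after time $t_n$. With $f[s,t]=(f(t)-f(s))/(t-s)$, the equations of motion are

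$$
\begin{aligned}
t_{n+1}&=t_n+\tfrac2g\bigl(w_n-f[t_n,t_{n+1}]+\dot f(t_n)\bigr),\\
w_{n+1}&=w_n-2f[t_n,t_{n+1}]+\dot f(t_n)+\dot f(t_{n+1}).
\end{aligned}\tag{1}
$$

An *orbit* is a solution $(t_n,w_n)_{n\in\mathbb Z}$ of (1).

**Previous results.** The main theorem of Marò [8, Theorem 1] says that for $f\in C^4$ there is $\alpha_*$ such that, for every $\alpha>\alpha_*$, some orbit satisfies

$$
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}(t_{k+1}-t_k)=\alpha. \tag{2}
$$

His proof starts from the generating function of Kunze and Ortega [6]. He solves a wave equation to make it satisfy the twist condition on the whole plane, applies the Aubry–Mather theorem [2, 3, 11], and checks that the resulting orbits avoid the modified region.

Later papers [9, 10] work with $f\in C^3$ and quote an extension lemma of the type given in [12]. In [10] this yields two periodic orbits for each large rational $\alpha$. The same scheme of extending and then quoting the general theory is used for related impact maps in [7, Appendix A].

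We prove the following directly.

**Theorem.** *Let $f\in C^1(\mathbb R)$ be $1$-periodic, and put $L=\max\dot f-\min\dot f$. For every real $\alpha\ge 1+2L/g$ there is an orbit such that, for all $n,k\in\mathbb Z$,*

$$
\lfloor k\alpha\rfloor\le t_{n+k}-t_n\le\lceil k\alpha\rceil,
\qquad
0<\tfrac g2\lfloor\alpha\rfloor-L\le w_n\le\tfrac g2\lceil\alpha\rceil+L .
\tag{3}
$$

The sum in (2) equals $t_n-t_0$, so (3) implies (2). Thus the theorem contains [8, Theorem 1]. If $\alpha=p/q$, then (3) gives $t_{n+q}=t_n+p$, so the motion is periodic.

**What is new.** The main contribution is the proof. Like Mather [11], we minimize Percival's functional [13] over monotone functions. The known difficulty is that a constrained minimizer need not solve the equations of motion. We remove it with one explicit variation: *delay each impact in proportion to the outgoing speed minus the incoming speed*. The varied function is visibly a sum of three monotone functions, so the variation is always allowed. It lowers the functional unless the two speeds agree almost everywhere.

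This variation is a rescaled Euler step of the gradient flow whose order-preserving property was exploited by Angenent [1] and Golé [4]. The flow itself is not needed.

## 2. Proof

We first assume $f\in C^2$, which already covers Marò's theorem. This assumption is used once, in Step 3, and is removed at the end of the section.

### Step 1. The freely falling frame

In a freely falling frame the racket has velocity $V(t)=gt+\dot f(t)$, and $V(t+1)=V(t)+g$. For $s<t$ define

$$
m=m(s,t)=\frac1{t-s}\int_s^tV=\frac g2(s+t)+f[s,t],
$$

$$
h(s,t)=\int_s^t\bigl(V(\tau)-m\bigr)^2d\tau=\int_s^tV^2-(t-s)m^2 .
$$

Then

$$
m-V(s)=\tfrac g2(t-s)+f[s,t]-\dot f(s),\qquad
V(t)-m=\tfrac g2(t-s)-f[s,t]+\dot f(t). \tag{4}
$$

Hence, for $t_n<t_{n+1}$, the system (1) is equivalent to

$$
w_n=m(t_n,t_{n+1})-V(t_n),\qquad w_{n+1}=V(t_{n+1})-m(t_n,t_{n+1}). \tag{5}
$$

Differentiating $m$, and then the second expression for $h$, gives

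$$
\partial_sm=\frac{m-V(s)}{t-s},\quad
\partial_tm=\frac{V(t)-m}{t-s},\quad
\partial_sh=-(m-V(s))^2,\quad
\partial_th=(V(t)-m)^2. \tag{6}
$$

Since $f[s,t]$ is a value of $\dot f$, both quantities in (4) are within $L$ of $\frac g2(t-s)$. Since $\lfloor\alpha\rfloor>2L/g$, both are positive and bounded on the convex set

$$
\Sigma=\{(s,t):\lfloor\alpha\rfloor\le t-s\le\lceil\alpha\rceil\}.
$$

The shift $(s,t)\mapsto(s+1,t+1)$ adds $g$ to both $V$ and $m$, so it leaves $h$ unchanged. In particular $h$ is bounded on $\Sigma$.

### Step 2. Minimization

Let $K$ be the set of nondecreasing functions $\phi:\mathbb R\to\mathbb R$ with $\phi(\theta+1)=\phi(\theta)+1$. Every $\phi\in K$ satisfies

$$
\lfloor a\rfloor\le\phi(\theta+a)-\phi(\theta)\le\lceil a\rceil\qquad(a,\theta\in\mathbb R). \tag{7}
$$

So $(\phi(\theta),\phi(\theta+\alpha))$ always lies in $\Sigma$, and

$$
W(\phi)=\int_0^1h\bigl(\phi(\theta),\phi(\theta+\alpha)\bigr)\,d\theta
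$$

is bounded on $K$.

Take a minimizing sequence $\phi_j$. Since $W(\phi+1)=W(\phi)$, we may assume $0\le\phi_j(0)<1$. Helly's theorem says that a uniformly bounded sequence of nondecreasing functions on $[0,1]$ has a pointwise convergent subsequence. So a subsequence of $\phi_j$ converges on $[0,1]$, and therefore on $\mathbb R$, to some $\phi\in K$. By bounded convergence, $\phi$ minimizes $W$ on $K$.

### Step 3. One variation

Put $\psi(\theta)=m(\phi(\theta),\phi(\theta+\alpha))$, so that $\psi(\theta+1)=\psi(\theta)+g$. The function $\psi$ is nondecreasing, because $\phi$ is nondecreasing and both partial derivatives of $m$ are positive on the convex set $\Sigma$.

Define the outgoing and incoming speeds

$$
u(\theta)=\psi(\theta)-V(\phi(\theta)),\qquad
v(\theta)=V(\phi(\theta))-\psi(\theta-\alpha).
$$

They are measurable and $1$-periodic, and by Step 1 they are positive and bounded. With $\eta=u-v$ we have

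$$
\phi+\varepsilon\eta=(\mathrm{id}-2\varepsilon V)\circ\phi+\varepsilon\,\psi+\varepsilon\,\psi(\,\cdot-\alpha). \tag{8}
$$

If $\varepsilon\ge0$ and $2\varepsilon\max\dot V\le1$, all three terms on the right are nondecreasing. Since $\eta$ is periodic, $\phi+\varepsilon\eta\in K$.

The right derivative of $W(\phi+\varepsilon\eta)$ at $\varepsilon=0$ is therefore nonnegative. We may differentiate under the integral because $\eta$ is bounded and $\nabla h$ is bounded on $\Sigma$. By (6) and periodicity,

$$
0\le\int_0^1\Bigl[v(\theta+\alpha)^2\eta(\theta+\alpha)-u(\theta)^2\eta(\theta)\Bigr]d\theta
=\int_0^1(v^2-u^2)\,\eta\,d\theta. \tag{9}
$$

The last integrand is $-(u+v)(u-v)^2$, and $u+v>0$. Hence $u=v$ outside a null set $N\subset\mathbb R$.

### Step 4. The orbit

Choose $\theta_0$ outside the null set $N+\alpha\mathbb Z$, and put

$$
t_n=\phi(\theta_0+n\alpha),\qquad w_n=u(\theta_0+n\alpha)=v(\theta_0+n\alpha).
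$$

The definitions of $u$ and $v$ now give exactly the two equations (5), so this is an orbit. The bounds (3) follow from (7) and (4). This proves the theorem for $f\in C^2$.

### The case $f\in C^1$

The derivative $\dot V$ was used only to make (8) monotone. For $f\in C^1$ and $\delta>0$, let $V_\delta(t)=m(t,t+\delta)$. This function has a bounded derivative, satisfies $V_\delta(t+1)=V_\delta(t)+g$, and tends uniformly to $V$ as $\delta\to0$.

The argument of Step 3 therefore proves (9) with $\eta$ replaced by

$$
\eta_\delta=\psi+\psi(\,\cdot-\alpha)-2V_\delta\circ\phi .
$$

Letting $\delta\to0$ gives (9) for $\eta=u-v$, and the rest is unchanged. $\qquad\blacksquare$

## 3. Remarks

**The orbits are orbits of Marò's map.** In [8], system (1) is regarded as a map $S$ on a half-plane $w>\bar w$. By (3), our orbits stay in any such half-plane once $\alpha$ is large. There is no ambiguity in solving (1) when $w_n>2L$. Any solution then has $t_{n+1}-t_n>2L/g$, and in that range $m(t_n,\cdot)$ is strictly increasing by (4) and (6).

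**The orbits are true motions of the ball.** Let $s=t_n$ and $t=t_{n+1}$. The height of the ball above the racket during this flight is

$$
x(\tau)=\int_s^\tau\bigl(m(s,t)-V(\sigma)\bigr)d\sigma .
$$

Indeed, $x+f$ has second derivative $-g$, and $x(s)=x(t)=0$, $\dot x(s)=w_n$, $\dot x(t)=-w_{n+1}$. For $s<\tau<t$,

$$
x(\tau)=\frac{(\tau-s)(t-\tau)}{t-s}\bigl(m(\tau,t)-m(s,\tau)\bigr)>0,
$$

because $m(\tau,t)-m(s,\tau)\ge\frac g2(t-s)-L>0$. So there are no intermediate impacts, for any $\alpha$ allowed in the theorem.

**Scope.** Besides its main theorem, [8] records in a corollary some further consequences of general Aubry–Mather theory, namely heteroclinic connections and the circle-or-Cantor-set alternative. We do not reprove those.

## 4. Comparison with earlier proofs

The shortest earlier route known to me is to quote an extension lemma, quote the Aubry–Mather theorem, and localize the orbits. The proof above needs none of these three steps.

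Extension and localization disappear because of (7): every competitor already lies in $\Sigma$. Our $h$ is twice the generating function of [6]. Writing it as a squared deviation from a mean makes its periodicity and first derivatives immediate. No second or third derivative of $h$ is computed.

The argument is also simpler than inserting one of the standard proofs of the general existence theorem. The table lists work those proofs do that is absent here.

| Proof | Work not needed here |
|---|---|
| Aubry–Le Daeron [2], Bangert [3] | The crossing lemma, the ordering of periodic minimizers, and a limit from rational to irrational $\alpha$. |
| Mather [11], streamlined by Su–de la Llave [14, Theorem 1] | Three families of deformations, with a case distinction according to whether the minimizer is constant on an interval. |
| The second approach in [14] | Minimization among measurable functions, using their lattice structure and submodularity. |
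| Katok [5] | The construction of ordered periodic orbits, followed by a limit from rational to irrational $\alpha$. |
| Golé [4] | A gradient flow on a space of sequences, its comparison principle, and an argument producing a rest point. |

In their place stand the identity (8) and the inequality (9), which treat rational and irrational $\alpha$ together.
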